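# Minimax specification testing for time series regression with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rates of nonparametric specification in time-varying coefficient models whose regressors are predetermined, so that they may depend on past responses and be arbitrarily non-stationary. For coefficients of smoothness $s\ge1$, the classical rate $n^{-2s/(4s+1)}$ holds uniformly over strictly exogenous designs with bounded moments. Under feedback it cannot be attained, even with i.i.d. Gaussian errors. The optimal rate is then $n^{-3s/(6s+2)}$ for one regressor, and $n^{-s/(2s+1)}$, the rate of estimation, for two or more. We also find the exact rate as a function of the memory of the regressors, and show that the classical rate already fails in a Gaussian AR(1) model with a root moderately close to one. A single test, valid under arbitrary feedback, attains the minimax rates without logarithmic losses.

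## 1. Introduction

A smooth departure from a null model can usually be detected well before it can be estimated. With $n$ independent observations and smoothness $s$, the smallest detectable $L^2$ departure has order $n^{-2s/(4s+1)}$ (Ingster [11]), whereas the estimation error has order $n^{-s/(2s+1)}$. The first rate has become the standard by which specification tests are judged; see Fan, Zhang and Zhang [7], Horowitz and Spokoiny [9] and Guerre and Lavergne [8].

This paper asks when that standard applies to time series regression. We work with the model
$$y_i=x_i^\top\beta(t_i)+\varepsilon_i,\qquad t_i=i/n,\quad i=1,\dots,n,\tag{1}$$
where $x_i\in\mathbb R^p$ and $\beta(\cdot)$ is smooth.

Zhou [21] studied the generalized likelihood ratio test (GLRT) of [7] in this model. He showed that dependence and non-stationarity destroy the Wilks phenomenon but leave Ingster's rate intact. In his framework the regressors may drive the error variance, but each error has mean zero given the whole path of the regressors, including its future. This strict exogeneity excludes lagged responses, policy variables that react to the outcome, and the valuation ratios used to predict returns. Such regressors are only *predetermined*: present errors may feed back into future regressors. Tests that allow weakly dependent predetermined regressors are available (Chen and Hong [3]), and kernel inference has been extended to persistent regressors (Hu, Kasparis and Wang [10]). To our knowledge, the optimal rate under general feedback was not known.

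We prove that there are three different minimax rates. An intercept counts as a regressor.

| Regressors | Minimax rate | $s=2$ |
|---|---|---|
| Strictly exogenous, any $p$ | $n^{-s/(2s+1/2)}$ | $n^{-4/9}$ |
| Predetermined, $p=1$ | $n^{-s/(2s+2/3)}$ | $n^{-3/7}$ |
| Predetermined, $p\ge2$ | $n^{-s/(2s+1)}$ | $n^{-2/5}$ |

Thus, with an intercept and one predetermined regressor, testing is as hard as estimation. No choice of statistic, bandwidth or bootstrap can recover the classical rate. The upper bounds require no stationarity, mixing or nonsingularity of the design, and the lower bounds hold with i.i.d. standard normal errors.

We further locate the transition between these rates. For nonsingular designs with memory $\ell$, Ingster's rate is attainable if and only if $\ell=O(n^{(4s-1)/(4s+1)})$, and we obtain the exact rate for every $\ell$. The loss is therefore caused by feedback and persistence together.

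Feedback is known to bias least squares when the regressors are persistent (Stambaugh [20]) or numerous (Mikusheva and Sølvsten [19]). Its cost for estimation and confidence intervals has been studied by Lai and Wei [14], Khamaru et al. [13] and Lattimore [15]. Chen et al. [4] found a contrast between one and several dimensions for self-normalized martingales. These papers do not treat nonparametric separation rates. Marteau and Sapatinas [18] obtained estimation rates for testing in a sequence model, but there the cause is arbitrary dependence within the noise.

Section 2 introduces the testing problem and the models. Section 3 states the minimax rates, and Section 4 constructs the test. All proofs are in Section 5.

## 2. Preliminaries

### 2.1. The testing problem

We test $H_0:\beta=\beta_0$ for a known function $\beta_0$. After subtracting $x_i^\top\beta_0(t_i)$ from $y_i$, we may take $\beta_0=0$. Fix $s\ge1$, $L>0$ and $\alpha\in(0,1/2)$. Let $\mathcal S$ be the ball of radius $L$ in the Sobolev space $H^s([0,1];\mathbb R^p)$, with the Slobodeckij norm for fractional $s$. Write
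$$\mu_i=x_i^\top\beta(t_i),\qquad \mathcal E=\sum_{i=1}^n\mu_i^2,\qquad \mathcal E_{\mathcal H}=\sum_{i\in\mathcal H}\mu_i^2 .$$
The quantity $\mathcal E/n$ is the sample version of the weighted squared $L^2$ norm that governs local power in [21, Proposition 2]. It remains meaningful when the design obeys no law of large numbers.

Let $\mathcal A$ be a class of joint laws of $(x_i,\varepsilon_i)_{i\le n}$. A law $P\in\mathcal A$ and a function $\beta$ determine the law $P_\beta$ of the data $(x_i,y_i)_{i\le n}$. All pairs $(P,\beta)$ are allowed, which covers autoregressions, where the law of the regressors changes with $\beta$. A test has level $\alpha$ on $\mathcal A$ if $P_0(\text{reject})\le\alpha$ for all $P\in\mathcal A$. The *minimax rate* $\rho_n(\mathcal A)$ is the infimum of those $\rho$ for which some such test satisfies
$$\sup_{P\in\mathcal A,\ \beta\in\mathcal S}P_\beta(\text{accept},\ \mathcal E\ge n\rho^2)\le\alpha .\tag{2}$$

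### 2.2. Time series models with feedback

We write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_r$ for the $L^r$ norm. Fix $K\ge K_0$, where $K_0\ge3$ is a sufficiently large constant depending only on $p$. Consider the following conditions, relative to a filtration $(\mathcal F_i)_{i\ge0}$ and an integer $1\le\ell\le n$.

- **(A1)** $x_i$ is $\mathcal F_{i-1}$-measurable, $\varepsilon_i$ is $\mathcal F_i$-measurable, and $E(\varepsilon_i\mid\mathcal F_{i-1})=0$.
- **(A2)** $E(\varepsilon_i^4\mid\mathcal F_{i-1})\le K$ and $E|x_i|^8\le K$.
- **(A3)** All the $x_i$ are $\mathcal F_0$-measurable.
- **(A4)** $\|E(x_jx_j^\top\mid\mathcal F_i)-Ex_jx_j^\top\|_2\le K/n$ whenever $0\le i<j-\ell$.
- **(A5)** The average of $Ex_ix_i^\top$ over any run of at least $\ell$ consecutive indices has smallest eigenvalue at least $1/K$.

Let $\mathcal M$ be the class of laws satisfying (A1) and (A2) for some filtration. The subclass $\mathcal M_{\rm ex}$ also satisfies (A3), and the subclass $\mathcal M_\ell$ also satisfies (A4) and (A5).

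Condition (A1) says that the regressors are predetermined, and (A3) is strict exogeneity. The conditional error variance is unknown and may vary arbitrarily subject to (A2). Condition (A4) says that second moments of the regressors cannot be forecast more than $\ell$ steps ahead.

Throughout, $n$ is large, and $C,c$ are positive constants depending only on $s,p,L,K$. Constants in $\asymp$ and $\gtrsim$ may also depend on $\alpha$.

## 3. Asymptotic results

### 3.1. The minimax rates

Put
$$r_n(a)=n^{-s/(2s+a)},\qquad a_1=2/3,\qquad a_p=1\ \text{ for }p\ge2 .$$

**Theorem 1.** *For every $s\ge1$ and $p\ge1$,*
$$\rho_n(\mathcal M_{\rm ex})\asymp r_n(1/2),\qquad \rho_n(\mathcal M)\asymp r_n(a_p).$$

**Theorem 2.** *Uniformly in $1\le\ell\le n$,*
$$\rho_n(\mathcal M_\ell)\asymp\max\Big[r_n(1/2),\ \min\{(\ell/n)^s,\ r_n(a_p)\}\Big].$$

For $p\ge2$ the lower bounds use one fixed rule that generates the regressors from past responses. They therefore hold even if the statistician knows this rule and the error distribution. For $p=1$ they use the fact that the rule is unknown.

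The three exponents can be understood as follows. Split time into $k$ blocks of length $m=n/k$, and give each block a signal $\pm\tau$ with a random sign. With $\delta\asymp m\tau^2\le1$ we have $\mathcal E\asymp k\delta$. To first order, a test can exploit only the posterior mean of the next response.

- Without feedback, a block carries Kullback–Leibler information of order $\delta^2$, so detection requires $\mathcal E\gtrsim k^{1/2}$.
- A second regressor can track the posterior mean and cancel it. This hides signals with $\mathcal E\asymp k$.
- A single regressor cannot do this. By switching off at random times, however, it can return the posterior mean to zero about $1/\delta$ times per block. The information falls to $\delta^3$, and detection requires $\mathcal E\gtrsim k^{2/3}$.

Smoothness forces $\tau\lesssim k^{-s}$, and equating $k^a$ with $nk^{-2s}$ gives $r_n(a)$.

**Example 1 (Persistence without feedback).** Let the regressors be independent of i.i.d. errors and satisfy (A2). They may include normalized random walks, long-memory series, breaks and collinear stretches. Ingster's rate is attained uniformly over all such designs.

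**Example 2 (Feedback without persistence).** Let $x_i=(1,y_{i-1})^\top$ and $y_0=0$, with nondegenerate i.i.d. errors having eight moments. Suppose that the modulus of the autoregressive coefficient is bounded by a constant less than one. For large $K$, the law lies in $\mathcal M_\ell$ with $\ell=O(\log n)$, so Ingster's rate is again attained.

### 3.2. Autoregressions and other specification problems

The failure of the classical rate does not require specially constructed regressors. Let $\ell_*=n^{(8s-1)/(8s+2)}$ and $\varrho=1-1/\ell_*$, and consider
$$Z_i=\beta_1(t_i)+\{\varrho+\ell_*^{-1/2}\beta_2(t_i)\}Z_{i-1}+\varepsilon_i,\qquad Z_0=0,\tag{3}$$
with i.i.d. standard normal errors. This is model (1) with $y_i=Z_i-\varrho Z_{i-1}$ and $x_i=(1,Z_{i-1}/\sqrt{\ell_*})^\top$. The null hypothesis is a completely specified Gaussian AR(1) process.

**Proposition 1.** *In model (3), every level $\alpha$ test with $\sup_{\beta\in\mathcal S}P_\beta(\text{accept},\ \mathcal E\ge n\rho^2)\le\alpha$ has*
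$$\rho\gtrsim n^{1/(16s+4)}\,r_n(1/2).$$

For $s=2$ this bound is $n^{-5/12}$. We do not claim that it is sharp for (3).

The estimation rate also governs two other standard specification problems.

**Proposition 2.** *The minimax rate is of order $r_n(1)$ in each of the following problems.*

*(i) Testing constancy, $\beta\equiv\theta$ for some $|\theta|\le L$, over $\mathcal M$ with $p\ge2$. Here $\mathcal E$ is replaced by $\min_{|\theta|\le L}\sum_i(\mu_i-x_i^\top\theta)^2$.*

*(ii) Testing $g=0$ in the state-domain model $y_i=g(X_i)+\varepsilon_i$. Here $X_i\in[0,1]$ is $\mathcal F_{i-1}$-measurable, the errors satisfy (A1) and (A2), $g\in\mathcal S$ is scalar, and $\mathcal E=\sum_i g(X_i)^2$.*

## 4. Tests for time series with feedback

Put $k_a=\lceil n^{1/(2s+a)}\rceil$ and $\lambda_a=nr_n(a)^2$. Then $\lambda_a\asymp k_a^a$ and $nk_a^{-2s}\le\lambda_a$.

### 4.1. The penalized GLRT

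Let $e_1,e_2,\dots$ be the functions $1,\cos\pi t,\sin\pi t,\cos2\pi t,\dots$. For an index set $\mathcal H$ and $\lambda\ge1$, define
$$G_{\mathcal H,\lambda}(y)=\sum_{i\in\mathcal H}y_i^2-\min_{(c_j)}\Big\{\sum_{i\in\mathcal H}\Big(y_i-x_i^\top\sum_jc_je_j(t_i)\Big)^2+\lambda\sum_jj^{2s}|c_j|^2\Big\}.$$
Let $T_G$ be this statistic for the full sample and $\lambda=\lambda_1$. It attains the rate $r_n(1)$. To reach the faster rates, we apply $G$ only to a small set of high-leverage observations.

### 4.2. Predictable segmentation

Given $k$, let $m=n/k$, $J_b=((b-1)/k,b/k]$ and $B_b=\{i:t_i\in J_b\}$. We call $B_1,\dots,B_k$ *blocks*. Let $d=\lceil s\rceil-1$, $q=p(d+1)$ and $\varphi(v)=(1,v,\dots,v^d)^\top$. For $i\in B_b$ put
$$v_i=kt_i-b+1,\qquad z_i=\varphi(v_i)\otimes x_i\in\mathbb R^q .$$
Define the shift matrix $A$ by $(\varphi(v)\otimes x)^\top A\theta=(\varphi(v+1)\otimes x)^\top\theta$. It is triangular with unit diagonal.

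We divide the sample into consecutive *segments* $I_1,\dots,I_N$, each carrying a matrix $W_\nu$, with $W_1=I$. The segment $I_\nu$ ends at the first $i$ which either ends a block or satisfies
$$\sum_{j\in I_\nu,\ j\le i}z_j^\top W_\nu^{-1}z_j\ge4^q .$$
With $\bar W_\nu=W_\nu+\sum_{i\in I_\nu}z_iz_i^\top$, set
$$W_{\nu+1}=\begin{cases}\tfrac12\big(A\bar W_\nu^{-1}A^\top+I/m\big)^{-1}&\text{if $I_\nu$ ends a block,}\\[2pt] \tfrac12\bar W_\nu&\text{otherwise.}\end{cases}$$
Thus $W_\nu$ is a discounted information matrix for the local polynomial coefficients of $\beta$. Updating only when the information has grown by a fixed factor is an idea from Abbasi-Yadkori, Pál and Szepesvári [1].

Given $\eta\in(0,1]$, define
$$\xi_i=W_\nu^{-1/2}z_i\quad(i\in I_\nu),\qquad \mathcal H=\{i:|\xi_i|^2>\eta\}.$$
The vector $\xi_i$, the segment containing $i$, and whether that segment ends at $i$ are all determined by $x_1,\dots,x_i$. They are therefore predictable.

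### 4.3. The test

For exogenous alternatives, take $k=k_{1/2}$ and $\eta=1/16$, and let
$$T_{\rm ex}=\sum_\nu\ \sum_{i\ne j\in I_\nu\setminus\mathcal H}\xi_i^\top\xi_j\,y_iy_j+G_{\mathcal H,\lambda_{1/2}}(y).$$

For a single regressor, take $k=k_{2/3}$, $R=k^{1/3}$ and $\eta=R^{-2}$. Let $c_*=1/(68K)$, and let $\omega$ be the odd function with
$$\omega(0)=0,\qquad \omega'=c_*\min(1+\omega^2,R).$$
It equals $\tan(c_*h)$ until its slope reaches $c_*R$, and is linear afterwards. For $i\in I_\nu$ define
$$w_i=\sqrt R\,|W_\nu^{-1/2}\varphi(v_i)|\,x_i\,1(i\notin\mathcal H),\qquad u_i=w_i\,\omega(h_i^-),\qquad h_i=h_i^-+w_i(y_i-u_i),\tag{4}$$
where $h_i^-=0$ if $i$ starts a segment and $h_i^-=h_{i-1}$ otherwise. Let
$$T_{\rm sc}=\sum_iu_iy_i+2G_{\mathcal H,\lambda_{2/3}}(y).$$
Here $u_i$ is a forecast of $y_i$ which deliberately overreacts, so as to keep the cumulative weighted residual $h_i$ of order one. This limits what feedback can conceal. The tangent drift is borrowed from the pursuit of Brownian motion in Lifshits and Setterqvist [17].

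For memory $\ell\le\epsilon n$, where $\epsilon$ is a small constant, take $k=\min(k_{1/2},\lfloor\epsilon n/\ell\rfloor)$, and let
$$T_\ell=\frac1m\sum_b\ \sum_{i,j\in B_b,\ j-i>\ell}z_i^\top z_j\,y_iy_j,\qquad \lambda^{(\ell)}=\sqrt k+nk^{-2s}.$$

The test rejects $H_0$ if any of
$$T_G>B\lambda_1,\qquad T_{\rm ex}>B\lambda_{1/2},\qquad T_{\rm sc}>B\lambda_{2/3},\qquad T_\ell>B\lambda^{(\ell)}$$
occurs. The third comparison is made only if $p=1$, and the fourth only if $\ell\le\epsilon n$.

**Theorem 3.** *There are constants $\epsilon,B,B'$, depending only on $s,p,L,K,\alpha$, with the following property. For all large $n$ and every $\ell$, the test has level $\alpha$ on the whole of $\mathcal M$. It satisfies (2) for each of $\mathcal M_{\rm ex}$, $\mathcal M$ and $\mathcal M_\ell$, with $\rho$ equal to $B'$ times the corresponding rate in Theorem 1 or 2.*

In particular, protecting the level against arbitrary feedback costs nothing in rate when the regressors happen to be exogenous or of short memory.

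**Remark 1.** Unlike [21], we assume martingale difference errors. Some serial correlation is easily admitted. Suppose that (A1) and (A2) hold with $\mathcal F_{i-h}$ in place of $\mathcal F_{i-1}$ for a fixed $h$, as in multi-step forecasting. Apply the test at level $\alpha/h$ to each residue class modulo $h$, setting the other observations to zero. Each modified sample satisfies (A1) and (A2), so the upper bounds of Theorem 1 persist.

**Remark 2.** The critical values come from moment inequalities and are conservative. Sharp constants, adaptation to $s$ and the case $s<1$ are not treated here.

## 5. Proofs

We write $X\le O_P(\lambda)$ if $\sup P(X>B\lambda)\to0$ as $B\to\infty$. The supremum is over all large $n$, all $\beta\in\mathcal S$, and all laws in the class considered, which is $\mathcal M$ unless stated otherwise.

For predictable $a_i$, Burkholder's inequality [2] and (A2) give
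$$E\max_j\Big|\sum_{i\le j}a_i\varepsilon_i\Big|^4\le C\,E\Big(\sum_i|a_i|^2\Big)^2.\tag{5}$$
The same bound holds conditionally for sums that start after a stopping time.

We use two standard facts about $\beta\in\mathcal S$. First, $\beta$ has a 2-periodic extension of bounded $H^s$ norm, so
$$\beta=\sum_jc_je_j,\qquad \sum_jj^{2s}|c_j|^2\le C.\tag{6}$$
Second, for each $k$ there are $\theta_b\in\mathbb R^q$ and $\Delta_b\ge0$ such that
$$\sup_{J_b}|\beta-\pi_b|+\mathrm{TV}_{J_b}(\beta-\pi_b)\le\Delta_b,\quad |\theta_{b+1}-A\theta_b|\le\Delta_b,\quad|\theta_1|\le C,\quad m\sum_b\Delta_b^2\le Cnk^{-2s}.\tag{7}$$
Here TV is total variation, and the polynomial $\pi_b$ is defined by $x^\top\pi_b(t)=(\varphi(kt-b+1)\otimes x)^\top\theta_b$.

To see this, extend $\beta$ to $[0,2]$ and rescale $J_b\cup J_{b+1}$ to an interval of length two. By the Bramble–Hilbert lemma [6], the $H^s$ distance of the rescaled function from the polynomials of degree at most $d$ is at most $C$ times its $H^s$ seminorm. The squares of these seminorms sum to at most $Ck^{1-2s}$. Since $s\ge1$, the $H^s$ norm dominates the supremum and the total variation. Comparing $\pi_b$ and $\pi_{b+1}$ on $J_{b+1}$ gives the bound on $\theta_{b+1}-A\theta_b$.

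With $f_i=z_i^\top\theta_b$ for $i\in B_b$, (7) implies
$$E\sum_i(\mu_i-f_i)^2\le Cnk^{-2s}.\tag{8}$$

Lemmas 1–7 concern the upper bounds. The first is a variant of the Dubins–Savage inequality [5].

**Lemma 1.** *Let $M_i$ be adapted and $V_i$ predictable and nondecreasing, with $M_0=V_0=0$. Suppose that $EM_\sigma^2\le CEV_\sigma$ for all stopping times $\sigma\le n$. Then $|M_n|\le\gamma V_n+O_P(1/\gamma)$, uniformly over deterministic $\gamma>0$.*

*Proof.* Fix $x>0$. Each $\sigma_j=\max\{i\le n:V_i\le2^jx/\gamma\}$, $j\ge0$, is a stopping time. If $|M_n|>\gamma V_n+x$, then $|M_{\sigma_j}|>2^{j-1}x$ for the least $j$ with $\sigma_j=n$. By Chebyshev's inequality, the probability of this is at most $\sum_j4C2^{-j}/(\gamma x)$. ∎

**Lemma 2.** *Let $\mathcal H$ be a predictable set with $E\sum_{i\in\mathcal H}|x_i|^2\le C\lambda^{2s+1}$, and let $G=G_{\mathcal H,\lambda}$. Then*
$$EG(\varepsilon)\le C\lambda,\qquad G(y)\ge\mathcal E_{\mathcal H}/2-C\lambda-G(\varepsilon).$$

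*Proof.* Define the square-summable vectors $\chi_i=1(i\in\mathcal H)\lambda^{-1/2}(j^{-s}e_j(t_i)x_i)_{j\ge1}$, and let $\Sigma_i=I+\sum_{l\le i}\chi_l\chi_l^\top$. Then $G(y)=|\Sigma_n^{-1/2}\sum_i\chi_iy_i|^2$, so $G(\mu)\le2G(y)+2G(\varepsilon)$. Inserting (6) in the definition of $G$ gives $G(\mu)\ge\mathcal E_{\mathcal H}-C\lambda$. This proves the second claim.

For the first claim we follow Lai and Wei [14]. Let $S_i=\sum_{l\le i}\chi_l\varepsilon_l$. Since $\Sigma_i$ is predictable and nondecreasing,
$$E(S_i^\top\Sigma_i^{-1}S_i\mid\mathcal F_{i-1})\le S_{i-1}^\top\Sigma_{i-1}^{-1}S_{i-1}+\sqrt K\,\chi_i^\top\Sigma_i^{-1}\chi_i .$$
Also $\chi_i^\top\Sigma_i^{-1}\chi_i=1-\det\Sigma_{i-1}/\det\Sigma_i\le\log(\det\Sigma_i/\det\Sigma_{i-1})$. Hence $EG(\varepsilon)\le\sqrt K\,E\log\det\Sigma_n$. With $X=\sum_{i\in\mathcal H}|x_i|^2$, Hadamard's inequality gives
$$\log\det\Sigma_n\le p\sum_j\log(1+j^{-2s}X/\lambda)\le C(X/\lambda)^{1/(2s)}.$$
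Jensen's inequality completes the proof. ∎

**Lemma 3.** *Let $\log n\le k\le n$ and $D=4^q+1$. For $I_\nu\subset B_b$ put $Q_\nu=\theta_b^\top W_\nu\theta_b+\Delta_b^2|W_\nu|$. Then:*

*(i) $EN\le Ck$;*

*(ii) $\sum_{i\in I_\nu\setminus\mathcal H}|\xi_i|^2\le D$ and $E\sum_{i\in\mathcal H}|x_i|^2\le C(k/\eta)^{3/4}n^{1/4}$;*

*(iii) $\sum_\nu Q_\nu\le2\mathcal E+O_P(1+nk^{-2s})$.*

*Proof.* Let $X_b=\sum_{i\in B_b}|z_i|^2$, so that $EX_b\le Cm$. The first matrix of each block has norm at most $m$. Hence $|\bar W_\nu|\le m+X_b$ throughout block $b$.

(i) We have $\det\bar W_\nu\ge(1+\sum_{I_\nu}|\xi_i|^2)\det W_\nu$. If $I_\nu$ does not end a block, it follows that $\det W_{\nu+1}\ge2^q\det W_\nu$. If it ends block $b$, then
$$\det W_{\nu+1}=\frac{2^{-q}\det\bar W_\nu}{\det(I+A^{-\top}\bar W_\nu A^{-1}/m)}\ge e^{-C(1+X_b/m)}\det W_\nu .$$
Since $\det W_1=1$ and $\det W_{N+1}\le m^q$, we obtain $N-k\le C(\log n+k+\sum_bX_b/m)$. Now take expectations.

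(ii) The sum of $|\xi_i|^2$ over a segment without its last index is less than $4^q$. This gives the first bound, and also $\#\mathcal H\le DN/\eta$. Hölder's inequality gives $E\sum_{\mathcal H}|x_i|^2\le(E\#\mathcal H)^{3/4}(nK)^{1/4}$.

(iii) Let $P_\nu=\theta_b^\top W_\nu\theta_b$. For positive definite $U$ and $V$,
$$(x+y)^\top(U+V)^{-1}(x+y)\le x^\top U^{-1}x+y^\top V^{-1}y .$$
Apply this at block ends with $x=A\theta_b$ and $y=\theta_{b+1}-A\theta_b$. For every $\nu<N$ we get
$$P_{\nu+1}\le\tfrac12\Big(P_\nu+\sum_{I_\nu}f_i^2+m\Delta_b^2\,1(I_\nu\text{ ends block }b)\Big).$$
Summing and using (7) and (8),
$$\sum_\nu P_\nu\le2P_1+\sum_if_i^2+m\sum_b\Delta_b^2\le2\mathcal E+O_P(1+nk^{-2s}).$$
Within a block, $|W_{\nu+1}|\le\frac12(|W_\nu|+\sum_{I_\nu}|z_i|^2)$. The norms $|W_\nu|$ in block $b$ therefore sum to at most $2m+X_b$. Finally, $E\sum_b\Delta_b^2(2m+X_b)\le Cnk^{-2s}$. ∎

**Lemma 4.** *Under $H_0$, $T_{\rm ex}\le O_P(\lambda_{1/2})$ on $\mathcal M$. On $\mathcal M_{\rm ex}$, $T_{\rm ex}\ge\mathcal E/32-O_P(\lambda_{1/2})$.*

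*Proof.* Write $\lambda=\lambda_{1/2}$. Lemma 2 applies to $\mathcal H$, because $k^{3/4}n^{1/4}\le k^{7/8+s/2}\le k^{s+1/2}\le C\lambda^{2s+1}$.

Write the first term of $T_{\rm ex}$ as $y^\top\Gamma y$ with $\Gamma$ symmetric. By Lemma 3(ii), $|\Gamma|\le D$. Let $S_{\nu,j}=\sum_{i\le j}1(i\in I_\nu\setminus\mathcal H)\xi_i\varepsilon_i$. Then
$$\varepsilon^\top\Gamma\varepsilon=2\sum_\nu\sum_{j\in I_\nu\setminus\mathcal H}\xi_j^\top S_{\nu,j-1}\,\varepsilon_j$$
is a sum of martingale differences. By Doob's inequality,
$$E(\varepsilon^\top\Gamma\varepsilon)^2\le C\sum_\nu E\max_j|S_{\nu,j}|^2\le C\sum_\nu P(N\ge\nu)\le Ck .$$
With Lemma 2, this proves the first claim.

On $\mathcal M_{\rm ex}$ the vector $\Gamma\mu$ is $\mathcal F_0$-measurable and $|\Gamma\mu|^2\le D^2\mathcal E$. Lemma 1 gives $|2\mu^\top\Gamma\varepsilon|\le\mathcal E/32+O_P(1)$. Next apply $|x|^2\ge x^\top y/2-|y|^2/16$ with $x=\sum_{I_\nu\setminus\mathcal H}\xi_i\mu_i$ and $y=W_\nu^{1/2}\theta_b$. This yields
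$$\mu^\top\Gamma\mu\ge\frac12\sum_{i\notin\mathcal H}f_i\mu_i-\frac1{16}\sum_\nu Q_\nu-\eta\mathcal E\ge\frac14\mathcal E_{\mathcal H^c}-\frac3{16}\mathcal E-O_P(\lambda).$$
The last step uses $2f_i\mu_i\ge\mu_i^2-(\mu_i-f_i)^2$, (8) and Lemma 3(iii). Adding $G_{\mathcal H,\lambda}(y)\ge\mathcal E_{\mathcal H}/2-O_P(\lambda)$ finishes the proof. ∎

In the next two lemmas $p=1$, and the notation is that of (4). By construction and Lemma 3(ii),
$$w_i^2\le1/R,\qquad\sum_{i\in I_\nu}w_i^2\le DR.\tag{9}$$

**Lemma 5.** *(i) For every stopping time $\sigma\le n$, $E\sum_{i\le\sigma}u_i^2\le4E\sum_{i\le\sigma}(\mu_i^2+w_i^2)$.*

*(ii) $\sum_\nu\max_{i\in I_\nu}h_i^2\le C\mathcal E/R+O_P(k)$.*

*Proof.* (i) Let $\Omega(h)=\int_0^h\omega\ge0$. The function $(c_*/\omega')^{1/2}$ equals $\cos(c_*h)$ until it reaches $R^{-1/2}$, and is constant afterwards. It is thus 1-Lipschitz and at least $R^{-1/2}$, which gives
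$$\omega'(h+x)\le\omega'(h)(1+\sqrt R|x|)^2.\tag{10}$$
Drop the index $i$ and put $h'=h^-+w(\mu-u)$, which is predictable. Since $w^2\omega'\le c_*$ everywhere,
$$\Omega(h')\le\Omega(h^-)+u(\mu-u)+\tfrac{c_*}2(\mu-u)^2,\qquad|w\,\omega(h')|\le|u|+|\mu-u| .$$
Taylor's formula, (9), (10) and $\omega'\le c_*(1+\omega^2)$ give
$$
\begin{aligned}
E\{\Omega(h'+w\varepsilon)\mid\mathcal F_{i-1}\}-\Omega(h')&\le\tfrac12w^2\omega'(h')\,E\{\varepsilon^2(1+|\varepsilon|)^2\mid\mathcal F_{i-1}\}\\
&\le2Kc_*(w^2+8u^2+2\mu^2).
\end{aligned}
$$
Using $u(\mu-u)\le(\mu^2-u^2)/2$ and $c_*=1/(68K)$, we obtain
$$E\{\Omega(h_i)\mid\mathcal F_{i-1}\}\le\Omega(h_i^-)-u_i^2/4+\mu_i^2+w_i^2 .$$
Since $\Omega(h_1^-)=0$ and $\Omega(h_i^-)\le\Omega(h_{i-1})$, summing up to $\sigma$ proves (i).

(ii) Fix a segment, and start all recursions below at zero at its beginning. Let $h_*=3/c_*$ and $U_i=(h_i-h_*)_+$. For $x\ge0$ we have $\omega(h_*+x)\ge R+c_*Rx$. The map $h\mapsto h-w_i^2\omega(h)$ is nondecreasing. With $\gamma_i=c_*Rw_i^2\in[0,1]$, it follows that
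$$U_i\le\big((1-\gamma_i)U_{i-1}+w_i\mu_i+w_i\varepsilon_i-Rw_i^2\big)_+ .$$
By induction $U_i\le U_i'+U_i''$, where
$$U_i'=(1-\gamma_i)U_{i-1}'+|w_i\mu_i|,\qquad U_i''=(U_{i-1}''+w_i\varepsilon_i-Rw_i^2)_+ .$$
Convexity gives $(U_i')^2\le(1-\gamma_i)(U'_{i-1})^2+\mu_i^2/(c_*R)$. Hence $\max_i(U_i')^2\le C\mathcal E_{I_\nu}/R$.

The maximum of $U''_i$ is the largest sum of $w_l\varepsilon_l-Rw_l^2$ over a possibly empty subinterval of the segment. Cut the segment into cells, closing a cell as soon as its sum of $w_l^2$ reaches $1/R$. By (9) there are at most $DR^2+1$ cells, and in each the sum is at most $2/R$. Let $Y_j$ be the largest absolute sum of $w_l\varepsilon_l$ over a subinterval of cell $j$. By (5), the conditional mean of $Y_j^4$ given the past before that cell is at most $C/R^2$.

The first and last cells met by an interval contribute at most $Y_j$ each to its sum. Every other cell met contributes at most $Y_j-1$. Therefore
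$$\max_iU_i''\le2+\sum_j(Y_j-1)_+ .$$
Both $(Y_j-1)_+$ and its square are at most $Y_j^4$. Expanding the square and conditioning shows that $\max_i(U_i'')^2$ has conditional mean at most $C$ given the past before the segment.

The same argument applies to $-h_i$. Summing over segments and using $EN\le Ck$ proves (ii). ∎

**Lemma 6.** *Under $H_0$, $T_{\rm sc}\le O_P(\lambda_{2/3})$. In general, $T_{\rm sc}\ge\mathcal E/2-O_P(\lambda_{2/3})$.*

*Proof.* Write $\lambda=\lambda_{2/3}\asymp R^2$. Lemma 2 applies to $\mathcal H$, because
$$(k/\eta)^{3/4}n^{1/4}\le k^{17/12+s/2}\le k^{(4s+2)/3}\le C\lambda^{2s+1}.$$
By Lemma 5(i), Lemma 1 applies to $\sum u_i\varepsilon_i$ with $V_n=\sum(\mu_i^2+w_i^2)$ and $\gamma=1/\lambda$. Since $\sum w_i^2\le DRN\le O_P(\lambda^2)$,
$$\Big|\sum_iu_i\varepsilon_i\Big|\le\mathcal E/\lambda+O_P(\lambda).\tag{11}$$
With Lemma 2, this proves the first claim.

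For $I_\nu\subset B_b$, let $V(v)=\varphi(v)^\top W_\nu^{-1}\varphi(v)$ and $g_i=\beta(t_i)/\sqrt{RV(v_i)}$. Then $g_iw_i=\mu_i1(i\notin\mathcal H)$, and (4) gives
$$\mathcal R:=\sum_{i\notin\mathcal H}\mu_i(y_i-u_i)=\sum_\nu\sum_{i\in I_\nu}g_i(h_i-h_i^-).\tag{12}$$
This identity is where we need the regressor to be scalar.

By the Cauchy–Schwarz inequality, $|\varphi^\top\theta_b|/\sqrt V\le(\theta_b^\top W_\nu\theta_b)^{1/2}$. Also $1/\sqrt V\le|W_\nu|^{1/2}$. The functions $\varphi^\top\theta_b/\sqrt V$ and $1/\sqrt V$ have at most $3d+1$ monotone pieces, since their derivatives have the sign of a polynomial of degree at most $3d$. Writing $\beta=\pi_b+(\beta-\pi_b)$ and using (7), we conclude that the maximum modulus and the total variation of $(g_i)_{i\in I_\nu}$ are at most $C\sqrt{Q_\nu/R}$.

Summation by parts in (12), followed by Lemmas 3(iii) and 5(ii), now gives
$$
\begin{aligned}
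|\mathcal R|&\le C\sum_\nu\sqrt{Q_\nu/R}\,\max_{I_\nu}|h_i|\le\frac18\sum_\nu Q_\nu+\frac CR\sum_\nu\max_{I_\nu}h_i^2\\
&\le\Big(\frac14+\frac C{R^2}\Big)\mathcal E+O_P(\lambda),
\end{aligned}
$$
where we used $k/R=R^2$. Because $u_i=0$ on $\mathcal H$,
$$\sum_iu_iy_i=\mathcal E_{\mathcal H^c}+\sum_{i\notin\mathcal H}\mu_i\varepsilon_i+\sum_iu_i\varepsilon_i-\mathcal R .$$
By Lemma 1, the second term is at least $-\mathcal E/8-O_P(1)$. Combining these bounds with (11) and $2G_{\mathcal H,\lambda}(y)\ge\mathcal E_{\mathcal H}-O_P(\lambda)$ proves the second claim. ∎

**Lemma 7.** *Let $\epsilon$ be sufficiently small and $\ell\le\epsilon n$. Under $H_0$, $ET_\ell^2\le Ck$ on $\mathcal M$. For every law in $\mathcal M_\ell$ and every $\beta\in\mathcal S$, there are numbers $F$ and $\bar T$ such that*
$$E\mathcal E\le CF,\qquad\bar T\ge cF-C\lambda^{(\ell)},\qquad E|T_\ell-\bar T|\le C(\sqrt k+\sqrt F+\sqrt\epsilon\,F).$$
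*The constants do not depend on $\epsilon$.*

*Proof.* Note that $\ell/m\le\epsilon$. For $j\in B_b$ let
$$M_j=z_j\mu_j/\sqrt m,\qquad N_j=z_j\varepsilon_j/\sqrt m,\qquad S_j=\sum_{i\in B_b,\ i<j-\ell}(M_i+N_i).$$
Then $T_\ell=\sum_jS_j^\top(M_j+N_j)$. Under $H_0$ this is a martingale sum, and $\|S_j\|_4\le C$ by (5). Hence $ET_\ell^2\le Cn/m=Ck$.

In general, put $F_b=m(|\theta_b|^2+\Delta_b^2)$ and $F=\sum_bF_b$. By (7), (A2) and (5),
$$E\mathcal E\le CF,\qquad\|M_j\|_4\le C\sqrt{F_b}/m,\qquad\|S_j\|_4\le C(1+\sqrt{F_b}).$$
Let $\bar M_j=EM_j$ and $\bar T=\sum_b\sum_{i,j\in B_b,\ j-i>\ell}\bar M_i^\top\bar M_j$.

We claim that $\sum_{B_b}Ez_jz_j^\top\succeq cmI$. Indeed, a vector polynomial with coefficient vector $\theta$ has modulus at least $c|\theta|$ at some $v^*\in[0,1]$, and has Lipschitz constant at most $C|\theta|$. Apply (A5) to the indices with $|v_j-v^*|\le c'$, for a small constant $c'$. There are at least $c'm/2\ge\ell$ of them when $\epsilon$ is small, and the claim follows.

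Consequently $|\sum_{B_b}\bar M_j|^2\ge cF_b-Cm\Delta_b^2$. The pairs with $|i-j|\le\ell$ contribute at most $C\epsilon F_b$ to this square. Summing over $b$ gives the bound on $\bar T$.

Next let $V_j=S_j+\sum_{i\in B_b,\ i>j+\ell}\bar M_i$. This vector is $\mathcal F_{j-\ell-1}$-measurable, where fields with negative index are trivial, and $\|V_j\|_4\le C(1+\sqrt{F_b})$. With $M_j^\circ=E(M_j\mid\mathcal F_{j-\ell-1})$,
$$T_\ell-\bar T=\sum_jV_j^\top N_j+\sum_jV_j^\top(M_j^\circ-\bar M_j)+\sum_jV_j^\top(M_j-M_j^\circ).$$
The first sum is a martingale sum with variance at most $C(k+F)$. By (A4), the second has $L^1$ norm at most $C(k+F)/n\le C(1+\epsilon F)$. The terms of the third are centred, and are uncorrelated at lags of at least $\ell$. Its variance is therefore at most
$$C\ell\sum_b(1+F_b)F_b/m\le C\epsilon(F+F^2).$$
The lemma follows. ∎

We turn to the lower bounds. Let $k_1\le k\le k_{1/2}$. Fix a smooth function $0\le\psi\le1$, supported in $(0,1)$ and equal to one on $[1/4,3/4]$. For a small constant $\kappa$, put
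$$\tau=\kappa k^{-s},\qquad\psi_i=\psi(v_i),\qquad\beta_\zeta(t)=\tau\sum_b\zeta_b\psi(kt-b+1),$$
where the $\zeta_b$ are independent uniform signs. The $H^s$ norm of $\beta_\zeta$ is at most $C\kappa$, by direct calculation for integer orders and interpolation between them. The errors will be i.i.d. standard normal, and $\mathcal F_i=\sigma(\varepsilon_1,\dots,\varepsilon_i,x_1,\dots,x_{i+1})$.

In each case we construct a null law $P_0$ and a mixture $\bar P$ over $\zeta$ of alternatives, such that
$$\mathrm{KL}(\bar P,P_0)\le C\kappa^4,\qquad\bar P(\mathcal E\ge cn\tau^2)\to1.\tag{13}$$
The divergence refers to the laws of the data. For small $\kappa$ and large $n$, Pinsker's inequality then shows that every level $\alpha$ test has $\bar P(\text{accept},\ \mathcal E\ge cn\tau^2)>\alpha$. Thus (13) gives the lower bound $\rho_n\gtrsim k^{-s}$.

The blocks will be independent, so (A4) holds when $\ell\ge4m$. Complete blocks then cover at least a third of any run of length at least $\ell$. It therefore suffices to check (A5) for block averages.

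The first construction rests on the innovations form of the likelihood ratio (Kailath [12]). A related mechanism appears in the learning model of Lewellen and Shanken [16].

**Lemma 8.** *If $p\ge2$, $k_1\le k\le k_{1/2}$ and $\ell\ge4m$, then $\rho_n(\mathcal M_\ell)\gtrsim k^{-s}$.*

*Proof.* Let $\delta=2m\tau^2\le2\kappa^2$, so that $\tau^2\sum_{B_b}\psi_i^2\le\delta$. Restart $\Lambda$ at zero in each block, and generate the regressors by
$$x_{i1}=1,\qquad x_{i2}=\delta^{-1/2}\psi_i\tanh\Lambda_{i-1},\qquad\Lambda_i=\Lambda_{i-1}+\tau\psi_i(y_i+\tau\psi_i\tanh\Lambda_{i-1}).$$
Any further coordinates are independent uniform signs. The same rule is used under both hypotheses.

The alternatives are $\beta=(\beta_\zeta,-\tau\sqrt\delta,0,\dots,0)^\top$, which lie in $\mathcal S$ for small $\kappa$. Under them,
$$\mu_i=\tau\psi_i(\zeta_b-\tanh\Lambda_{i-1}),\qquad y_i+\tau\psi_i\tanh\Lambda_{i-1}=\tau\psi_i\zeta_b+\varepsilon_i .$$
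By the second identity and Bayes' formula, the posterior mean of $\zeta_b$ given the data preceding $y_i$ is $\tanh\Lambda_{i-1}$. So $\mu_i$ has posterior mean zero, and $|\mu_i|\le2\tau$.

Let $\mu,\mu'$ be independent draws from this posterior. The $\chi^2$ divergence of the conditional law of $y_i$ from $N(0,1)$ is $Ee^{\mu\mu'}-1\le16\tau^4$. The chain rule gives $\mathrm{KL}(\bar P,P_0)\le16n\tau^4\le16\kappa^4$.

Under the null and under every alternative, $\Lambda_{i-1}$ differs by at most $\delta$ from
$$\Lambda^\circ_{i-1}=\tau\sum_{j\in B_b,\ j<i}\psi_j\varepsilon_j,$$
which is Gaussian with variance at most $\delta$. This gives (A2). Since $|\tanh x-x|\le x^2$, it also shows that $x_{i2}$ is within $C\sqrt\delta$ in $L^2$ of $x^\circ_{i2}=\delta^{-1/2}\psi_i\Lambda^\circ_{i-1}$.

With $x_{i2}^\circ$ in place of $x_{i2}$, the coordinates of $x_i$ are orthogonal in $L^2$. Their block-averaged second moments are bounded below by an absolute constant. Hence (A5) holds for small $\kappa$.

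Under $\bar P$, the same reasoning applies to the extended vector $\tilde x_i=(\zeta_b\psi_i,x_i^\top)^\top$. By independence of the blocks and Chebyshev's inequality, $\sum_i\tilde x_i\tilde x_i^\top\succeq cnI$ with probability tending to one. For every $\theta$, the variable $\mu_i-x_i^\top\theta$ is a fixed linear combination of the coordinates of $\tilde x_i$ with first coefficient $\tau$. Therefore
$$\bar P\Big(\min_{\theta\in\mathbb R^p}\sum_i(\mu_i-x_i^\top\theta)^2\ge cn\tau^2\Big)\to1,\tag{14}$$
which completes (13). ∎

**Lemma 9.** *If $p=1$, $k_{2/3}\le k\le k_{1/2}$ and $\ell\ge4m$, then $\rho_n(\mathcal M_\ell)\gtrsim k^{-s}$.*

*Proof.* Divide each block into $R=\lceil k^{1/3}\rceil$ epochs of nearly equal length; note that $R=o(m)$. The regressor starts each block at one. At the end of an epoch it may switch to zero, where it stays for the rest of the block. For an epoch in which it equals one, put
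$$\Lambda=\tau\sum\psi_iy_i,\qquad V=\tau^2\sum\psi_i^2,$$
the sums being over that epoch. Since $n\le k^{2s+2/3}$, we have $V\le Cm\tau^2/R\le C\kappa^2/R^2$.

Using independent randomization, let the regressor remain at one with probability
$$e^{-\zeta_b\Lambda-|\Lambda|}\quad\text{under }\beta=\beta_\zeta,\qquad\qquad e^{-|\Lambda|}/\cosh\Lambda\quad\text{under }H_0 .$$
In either case, the probability of switching after a given epoch is at most $2E|\Lambda|\le4\sqrt V\le C\kappa/R$. For small $\kappa$, the regressor therefore equals one throughout a block with probability at least $1/2$. This gives (A5). By independence of the blocks, it also gives the second part of (13).

Given $\zeta_b$, the responses of an active epoch have density $e^{\zeta_b\Lambda-V/2}$ with respect to their null law. Multiplying by the probability of remaining active gives $e^{-|\Lambda|-V/2}$, which does not depend on $\zeta_b$. By induction, the posterior of $\zeta_b$ is uniform at the start of every active epoch.

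Under $\bar P$, the responses of such an epoch thus have conditional density $e^{-V/2}\cosh\Lambda$. Given these responses, the regressor remains active with probability $e^{-|\Lambda|}/\cosh\Lambda$, exactly as under $H_0$. So the switching decisions and the inactive epochs contribute nothing to the divergence. An active epoch contributes at most its $\chi^2$ divergence, $\cosh V-1\le V^2$. Hence
$$\mathrm{KL}(\bar P,P_0)\le CkR\cdot\kappa^4/R^4\le C\kappa^4 .\qquad∎$$

**Proof of Theorem 3.** Lemma 2 applies to the full sample with $\lambda=\lambda_1$. It gives $T_G\le O_P(\lambda_1)$ under $H_0$, and $T_G\ge\mathcal E/2-O_P(\lambda_1)$ in general. Together with Lemmas 4, 6 and 7, this shows that the test has level $\alpha$ on $\mathcal M$ when $B$ is large. The lower bounds on $T_G$, $T_{\rm sc}$ and $T_{\rm ex}$ give (2) on $\mathcal M$ and on $\mathcal M_{\rm ex}$.

For $\mathcal M_\ell$, suppose first that $\ell\le\epsilon n$. If $F\ge B''\lambda^{(\ell)}$ with $B''$ large, Lemma 7 and Markov's inequality give
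$$P(T_\ell\le B\lambda^{(\ell)})\le C\{(B'')^{-1/2}+\sqrt\epsilon\}.$$
This is at most $\alpha$ for suitable $\epsilon$ and $B''$. If $F<B''\lambda^{(\ell)}$, then $P(\mathcal E\ge CB''\lambda^{(\ell)}/\alpha)\le\alpha$. Thus (2) holds with $\rho$ of order
$$(\lambda^{(\ell)}/n)^{1/2}\asymp\max\{r_n(1/2),(\ell/n)^s\}.$$
Since $\mathcal M_\ell\subset\mathcal M$, it also holds with $\rho$ of order $r_n(a_p)$, for every $\ell$. The smaller of these bounds is the rate in Theorem 2. ∎

**Proof of Theorems 1 and 2.** The upper bounds follow from Theorem 3.

For the classical lower bound, take $k=k_{1/2}$ and $\beta=(\beta_\zeta,0,\dots,0)^\top$. Let $x_i$ consist of an intercept and independent uniform signs. This law belongs to every $\mathcal M_\ell$, and to $\mathcal M_{\rm ex}$ once the signs are included in $\mathcal F_0$. Each block has $\chi^2$ divergence at most $\cosh(2m\tau^2)-1\le C\kappa^4/k$. So (13) holds, and both minimax rates are $\gtrsim r_n(1/2)$.

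This proves Theorem 2 when $4n/\ell\ge k_{1/2}$. Otherwise apply Lemma 8 or 9 with $k=\max(k_{a_p},\lceil4n/\ell\rceil)$, for which
$$k^{-s}\asymp\min\{(\ell/n)^s,r_n(a_p)\}.$$
Taking $\ell=n$ and using $\mathcal M_n\subset\mathcal M$ completes the proof of Theorem 1. ∎

**Proof of Proposition 1.** Write $\ell=\ell_*$, $k=n^{2/(4s+1)}$ and $m=n/k$, so that $\ell=mk^{1/4}$. For a small $\kappa$, put $\gamma=\kappa/\ell$ and $\tilde y_i=y_i+\gamma Z_{i-1}$. This is an invertible transformation of the data. Under $H_0$, the vector $\tilde y$ is centred Gaussian with covariances
$$\Sigma_0(i,j)=\Big(1-\frac\gamma\varrho\Big)1(i=j)+v\varrho^{|i-j|}-\frac{\gamma^2\varrho^{i+j-2}}{1-\varrho^2},\qquad v=\frac\gamma\varrho+\frac{\gamma^2}{1-\varrho^2}\in[\gamma,3\gamma].$$
The sequence $v\varrho^{|j|}$ has spectral density
$$f(\theta)=\frac{v(1-\varrho^2)}{2\pi|1-\varrho e^{\mathrm i\theta}|^2}\le\frac{C\kappa}{\ell^2\theta^2},\qquad|\theta|\le\pi .$$

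Take $\beta_2\equiv-\kappa/\sqrt\ell$. Let $\beta_1$ be a centred Gaussian process, independent of the errors, with covariance function $\int_{|\theta|\le1/m}\cos\{n\theta(t-t')\}f(\theta)\,d\theta$. Then
$$E\|\beta_1\|_{H^s}^2\le C\int_{|\theta|\le1/m}(1+|n\theta|^{2s})f(\theta)\,d\theta\le C\kappa(\ell^{-1}+mk^{2s}\ell^{-2})\le C\kappa .$$
So $\beta\in\mathcal S$ with probability at least $1-C\kappa$.

Under this mixture, $\tilde y_i=\beta_1(t_i)+\varepsilon_i$ is centred Gaussian, with covariance matrix $\Sigma_1\succeq I$. By Parseval's identity, the Frobenius norm satisfies
$$|\Sigma_0-\Sigma_1|_F^2\le C\Big(n\gamma^2+n\int_{1/m<|\theta|\le\pi}f^2+\kappa^4\Big)\le C\kappa^2\Big(\frac n{\ell^2}+\frac{nm^3}{\ell^4}+1\Big)\le C\kappa^2 .$$
The Gaussian divergence formula and Pinsker's inequality bound the total variation distance between the two laws by $C\kappa$.

It remains to bound $\mathcal E$ from below. The variance $\sigma^2$ of $\beta_1(t)$ is at least $v-C\kappa m/\ell^2\ge\kappa/(2\ell)$. From $Z_i=(\varrho-\gamma)Z_{i-1}+\beta_1(t_i)+\varepsilon_i$ we get $\|Z_i\|_2\le\ell\sigma+\sqrt\ell$. Hence, for small $\kappa$,
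$$\|\mu_i\|_2=\|\beta_1(t_i)-\gamma Z_{i-1}\|_2\ge(1-\kappa)\sigma-\kappa/\sqrt\ell\ge c\sqrt{\kappa/\ell}.$$
Since $(\mu_i)$ is a centred Gaussian vector,
$$P(\mathcal E\le\kappa^2E\mathcal E)\le e\,E\exp\{-\mathcal E/(\kappa^2E\mathcal E)\}\le e(1+2\kappa^{-2})^{-1/2}\le2\kappa .$$
Thus, for any level $\alpha$ test, the event that it accepts, $\beta\in\mathcal S$ and $\mathcal E\ge c\kappa^3n/\ell$ has mixture probability at least $1-\alpha-C\kappa>\alpha$. Since $\ell^{-1/2}=n^{1/(16s+4)}r_n(1/2)$, the proposition follows. ∎

**Proof of Proposition 2.** (i) The lower bound follows from the proof of Lemma 8 with $k=k_1$, using (14). For the upper bound, let $G$ be the full-sample statistic with $\lambda=\lambda_1$, and use $\min_{|\theta|\le L}G((y_i-x_i^\top\theta)_{i\le n})$. Under the null this is at most $G(\varepsilon)$. The second inequality of Lemma 2 is pathwise, and holds simultaneously for all the functions $\beta-\theta$, whose norms are at most $2L$. This gives the required power.

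(ii) The upper bound follows from the proof of Lemma 2, with $e_j(X_i)$ in place of $e_j(t_i)x_i$. For the lower bound, take $k=k_1$ and
$$g(t)=\tau\psi(v)(\zeta_b+2-4v),\qquad v=kt-b+1,\quad t\in J_b .$$
This function lies in $\mathcal S$ for small $\kappa$. Define $\Lambda_i$ as in Lemma 8, with every $\psi_i$ replaced by one. For $i\in B_b$, let $X_i$ be the point of $J_b$ with $v=\frac12+\frac14\tanh\Lambda_{i-1}$. Then $g(X_i)=\tau(\zeta_b-\tanh\Lambda_{i-1})$, so the proof of Lemma 8 with $\psi_i=1$ establishes (13). ∎
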